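\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.\,\ }}{\hfill\mbox{$\Box$}\smallskip}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Linear Growth for One-dimensional\\
Multi-Particle Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sly's theorem that one-dimensional Multi-Particle
Diffusion Limited Aggregation has a positive limiting speed at every density
greater than 1. The conditional density of particles ahead of the aggregate is
concave, and this allows a single Lyapunov function to replace the multi-scale
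analysis.
\end{abstract}

\section{Introduction}

Diffusion Limited Aggregation, due to Witten and Sander~\cite{WS}, builds a
cluster from random walkers released one at a time. In its multi-particle
version~\cite{Voss,KS} all the walkers are present from the start. The cluster
then depletes its own surroundings, and the basic question is whether it can
still grow at a linear rate.

We work on $\Z$, where the model is as follows. Each site starts with an
independent Poisson number of particles of mean $K$, and the particles perform
independent rate 1 continuous time simple random walks. The aggregate starts as
$\{0\}$. If a particle tries to jump into the aggregate, the jump is
suppressed, the site it occupies joins the aggregate, and every particle on that
site is frozen. The two half-lines do not interact, so we follow only the right
endpoint $X_t$ of the aggregate. It increases by one whenever a mobile particle
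at $X_{t-}+1$ tries to step left.

Kesten and Sidoravicius~\cite{KS} showed that $X_t$ has order $\sqrt t$ for
$K<1$ and conjectured linear growth at high density. Sly~\cite{Sly} established
this for all $K>1$. We give a new proof of his theorem, with an explicit bound
on the speed.

\begin{maintheorem}\label{t:main}
For every $K>1$ there is a constant $v(K)\in(0,\infty)$ such that
$\frac1t X_t\to v(K)$ almost surely. Moreover $v(K)\geq \frac1{11}2^{-J}$, where
$J=\lceil 80/(K-1)\rceil$.
\end{maintheorem}

The proof in~\cite{Sly} uses barrier estimates for random walk and the FKG
inequality to show that a slow front speeds up, iterates this over a hierarchy
of scales, and then constructs regeneration times. Procaccia, Wang and
Zhang~\cite{PWZ} recently used an amplification argument of the same kind for a
percolative variant of the model. At $K=1$, Elboim, Nam and Sly~\cite{ENS} found
the scaling limit of $t^{-2/3}X_t$ by a much finer multi-scale analysis. For
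linear growth in higher dimensions see~\cite{SS} and~\cite[Section 5]{Sly},
where it is deduced from Theorem~\ref{t:main} by a comparison that we do not
repeat.

Our proof needs no random walk estimates, induction on scales or regeneration
times. The conditional density ahead of the front is a Markov process, and we
observe that it is always concave. We use this to write down a function
$V\geq0$ of the density whose drift is at most $-c+CS$, where $S$ is the jump
rate of the front. Taking expectations gives $\E X_t\geq ct/C$. Almost sure
convergence then follows from the subadditive ergodic theorem.

Several ingredients come from earlier work. The conditional Poisson property of
the mobile particles is attributed to Kurtz in~\cite{KS}. The resulting
description of the jump rate, the construction from a planar Poisson process,
and its monotonicity are in~\cite{Sly}. We prove all that we need of these. The
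balance of mass at the front is central to~\cite{DT,SR}, and moment identities
like those of Section~\ref{s:speed} are familiar from the supercooled Stefan
problem (see for example~\cite{HLS}). Lyapunov functions were applied to
simplified versions of the model in~\cite{KS,KS2}, and subadditivity is a
standard route to edge speeds~\cite{Durrett}. To our knowledge, the use of
concavity and the function $V$ are new.

\section{Basic results}

For a bounded function $h$ on $\{0,1,2,\ldots\}$ with $h(0)=0$, and $k\geq1$,
put
\[
\Delta h(k)=h(k+1)-2h(k)+h(k-1),\qquad \sigma h(k)=h(k+1),
\]
and put $\Delta h(0)=\sigma h(0)=0$. We call $\sigma$ the \emph{shift} and
$P_t=e^{t\Delta/2}$ the \emph{heat flow}. The latter is the semigroup of the
rate 1 walk killed at $0$.

A \emph{profile} is a concave function $h:\{0,1,2,\ldots\}\to[0,1]$ with
$h(0)=0$ and
\[
G(h):=\sum_{k\geq1}k\,(1-h(k))<\infty .
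\]
A profile increases to 1. The largest one is $\one$, which equals 1 at every
$k\geq 1$. By concavity, every profile satisfies
\begin{equation}\label{e:concave}
h(a)-h(a-1)\leq \frac{h(a)}a\leq h(1)\qquad\hbox{for all }a\geq1,
\end{equation}
and in particular $h(1)>0$.

\begin{lemma}\label{l:profile}
The maps $P_t$ and $\sigma$ take profiles to profiles and preserve the pointwise
order. Also $h\leq\sigma h$ for every profile $h$.
\end{lemma}

\begin{proof}
Both maps preserve order and keep values in $[0,1]$, and $h\leq \sigma h$
because $h$ is nondecreasing. The heat flow preserves concavity since
$\Delta P_th=P_t\Delta h\leq0$. The shift does so since
$\Delta\sigma h(1)=\Delta h(2)-h(1)\leq0$ and
$\Delta \sigma h(k)=\Delta h(k+1)\leq0$ for $k\geq2$. Clearly
$G(\sigma h)\leq G(h)$. Finally, in terms of $q=(1-h(k))_{k\geq1}$ the heat flow
is an affine differential equation with bounded coefficients in the Banach space
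with norm $\sum_k k|q(k)|$. Its solution is therefore a $C^1$ curve in that
space, and $G(P_th)<\infty$.
\end{proof}

The last step also shows that $G$, and the sums $D_a$ of the next section, may
be differentiated term by term along the heat flow.

We now define a Markov process on profiles, which follows the heat flow and is
shifted at rate
\[
S(h)=\frac K2\,h(1).
\]
Let $\Pi$ be a unit intensity Poisson process on $\R\times[0,K/2]$. For each
starting time $s$, define $(h_{s,t})_{t\geq s}$ by setting $h_{s,s}=\one$,
running the heat flow, and applying $\sigma$ at every point $(t,y)\in\Pi$ with
$t>s$ and $y\leq S(h_{s,t-})$. Let $N_{s,t}$ be the number of shifts it makes in
$(s,t]$. By Lemma~\ref{l:profile}, $h_{s,t}$ is always a profile.

\begin{lemma}\label{l:law}
The processes $(X_t)_{t\geq0}$ and $(N_{0,t})_{t\geq0}$ have the same law.
\end{lemma}

\begin{proof}
Give each particle a full random walk trajectory, which it follows until it is
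frozen. The trajectories started in $\{1,2,\ldots\}$ form a Poisson process with
intensity $\nu=K\sum_{x\geq1}\P_x$, where $\P_x$ is the law of the walk from
$x$. A particle is mobile at time $t$ exactly when its trajectory lies in
\[
A_t=\{\omega:\ \omega(s)>X_s\hbox{ for all }s\leq t\}.
\]
Regarding the path of $X$ as fixed, set
\[
g_t(k)=\frac1K\,\nu\big(A_t\cap\{\omega(t)=X_t+k\}\big).
\]
Then $g_0=\one$. While $X$ is constant, $g$ follows the heat flow, by the Markov
property and symmetry of the killed walk. When $X$ jumps, $g$ is shifted. So $g$
is obtained from $X$ by the same rule that gives $h_{0,\cdot}$ from
$N_{0,\cdot}$.

Let $T_1<T_2<\cdots$ be the jump times of $X$, with $T_0=0$. We claim that,
given $T_1,\ldots,T_n<\infty$, the trajectories in $A_{T_n}$ form a Poisson
process with intensity $\nu$ restricted to $A_{T_n}$. This holds for $n=0$.
Assume it for $n$, and mark each of these trajectories with the first time
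$\tau>T_n$ at which it visits $n$. At time $T_n+u$, the mean number of them that
are at $n+1$ and have not yet visited $n$ is $K(P_ug_{T_n})(1)$, and each steps
left at rate $\frac12$. Hence the marks form a Poisson process with intensity
$S(P_ug_{T_n})\,du$. The smallest mark is $T_{n+1}$, so
\begin{equation}\label{e:hazard}
\P[T_{n+1}>T_n+r\mid T_1,\ldots,T_n]
=\exp\Big(-\int_0^r S(P_ug_{T_n})\,du\Big).
\end{equation}
Given that the smallest mark is $t$, the other trajectories form a Poisson
process whose intensity is further restricted to $\{\tau>t\}$. Discarding those
at $n+1$ at time $t$ restricts it to $A_t$, which proves the claim for $n+1$.

Thus \eqref{e:hazard} holds for all $n$. By construction the jump times of
$N_{0,\cdot}$ satisfy the same formula, and it determines their law.
\end{proof}

From now on we take $X_t=N_{0,t}$ and write $h_t=h_{0,t}$.

\section{Proof of Positive Speed}\label{s:speed}

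The generator of the profile process is
\[
\cL F(h)=\dot F(h)+S(h)\big(F(\sigma h)-F(h)\big),
\qquad \dot F(h)=\frac{d}{dt}F(P_th)\Big|_{t=0}.
\]
We write $p=h(1)$, so that $S=Kp/2$. For $a\geq1$ let
\[
D_a(h)=\sum_{k\geq a}(1-h(k)),
\]
which measures the mass missing from distance $a$ onwards. Telescoping gives
\begin{equation}\label{e:D}
\dot D_a=\tfrac12\big(h(a)-h(a-1)\big),\qquad
D_a(\sigma h)-D_a(h)=-(1-h(a)).
\end{equation}
Since $G=\sum_{a\geq1}D_a$, summing over $a$ gives
\begin{equation}\label{e:G}
\dot G=\tfrac12,\qquad G(\sigma h)-G(h)=-D_1(h),\qquad
\cL G=\tfrac12-SD_1 .
\end{equation}

The threshold $K=1$ is visible in the identity
$\cL D_1=\frac p2(Kp-(K-1))$. For $K>1$ and small $p$ we have
$D_1\gtrsim 1/p$, so $D_1^2$ has drift below a negative constant. The difficulty
is the term $Kp$, which comes from the extra particles frozen at each jump. It
gives $D_1^2$ a large positive drift when $D_1$ is large and $p$ is not small.
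We deal with it by adding up $D_a$ over $J$ dyadic values of $a$. The negative
terms accumulate, while by concavity the errors have a sum bounded independently
of $J$. What remains of the error is then cancelled by $G$.

Fix $K>1$ and $J=\lceil 80/(K-1)\rceil$, and define
\[
\Psi=\sum_{j=0}^{J-1}D_{2^j},\qquad
B=\sum_{j=0}^{J-1}\big(1-h(2^j)\big),\qquad
V=\Psi^2+8J\,G .
\]
Note that $0\leq B\leq J$ and $0\leq\Psi\leq JD_1$, and that a shift lowers
$\Psi$ by exactly $B$.

\begin{lemma}\label{l:Psi}
For every profile, $2\cL\Psi\leq 4p-(K-1)pB$.
\end{lemma}

\begin{proof}
By \eqref{e:D},
\[
2\cL D_a=e_a-(K-1)p\,(1-h(a)),\qquad\hbox{where }\
e_a=h(a)-h(a-1)-p\,(1-h(a)).
\]
By \eqref{e:concave} we have both $e_a\leq p\,h(a)\leq ap^2$ and $e_a\leq 1/a$.
Hence
\[
\sum_{j=0}^{J-1}e_{2^j}\leq p\sum_{j\geq0}\min\Big\{2^jp,\frac1{2^jp}\Big\}
\leq 4p,
\]
because the last sum splits into two geometric series, each with ratio
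$\frac12$ and largest term at most 1.
\end{proof}

\begin{lemma}\label{l:drift}
For every profile, $\cL V\leq -J+11J\,2^J S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:Psi},
\[
\cL(\Psi^2)=2\Psi\,\cL\Psi+SB^2\leq 4p\Psi-(K-1)p\Psi B+J^2S .
\]
By \eqref{e:G} and $\Psi\leq JD_1$,
\[
8J\,\cL G=4J-4KJpD_1\leq 4J-4p\Psi .
\]
Adding the two bounds,
\begin{equation}\label{e:V}
\cL V\leq 4J-(K-1)p\Psi B+J^2S .
\end{equation}

Suppose first that $p\leq2^{-J}$. By \eqref{e:concave}, $h(k)\leq kp$ for all
$k$. Each $a=2^j$ with $j<J$ has $ap\leq\frac12$, so $1-h(a)\geq\frac12$ and
\[
D_a\geq\int_a^{1/p}(1-xp)\,dx=\frac{(1-ap)^2}{2p}\geq\frac1{8p}.
\]
Thus $B\geq J/2$ and $p\Psi\geq J/8$. By the choice of $J$ we get
$(K-1)p\Psi B\geq (K-1)J^2/16\geq5J$, and so $\cL V\leq -J+J^2S$.

Suppose instead that $p>2^{-J}$. Then $2^{J+1}S>1$, so
$4J\leq -J+10J\,2^JS$, and \eqref{e:V} gives
$\cL V\leq -J+(10J\,2^J+J^2)S$. Since $J\leq 2^J$, the lemma follows in both
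cases.
\end{proof}

\begin{corollary}\label{c:mean}
For all $t\geq0$ we have $\E X_t\geq\frac1{11}2^{-J}\,t$.
\end{corollary}

\begin{proof}
By \eqref{e:G}, $G$ grows at rate $\frac12$ and only jumps down, so
$\Psi(h_s)\leq G(h_s)\leq s/2$. Hence $V(h_s)$, $V(\sigma h_s)$ and
$\dot V(h_s)$ are bounded by a deterministic constant for $s\leq t$.
Compensating the points of $\Pi$ therefore gives
\[
\E V(h_t)-V(\one)=\E\int_0^t\cL V(h_s)\,ds,\qquad
\E X_t=\E\int_0^tS(h_s)\,ds .
\]
As $V\geq0$ and $V(\one)=0$, Lemma~\ref{l:drift} yields
$0\leq -Jt+11J\,2^J\,\E X_t$.
\end{proof}

\section{Almost Sure Convergence}

It remains to pass from the mean to an almost sure limit. The point is that
restarting from the largest profile can only speed up the front.

\begin{lemma}\label{l:subadd}
For $0\leq s\leq t$ we have $N_{0,t}\leq N_{0,s}+N_{s,t}$.
\end{lemma}

\begin{proof}
We check that $h_{0,u}\leq h_{s,u}$ for all $u\geq s$. This holds at $u=s$ since
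$h_{s,s}=\one$, and the heat flow preserves it. At a point of $\Pi$, if the
lower profile is shifted then so is the upper one, because $S$ is increasing. So
both are shifted, or only the upper one, or neither, and in each case the order
survives by Lemma~\ref{l:profile}. In particular every shift of $h_{0,\cdot}$ in
$(s,t]$ is also a shift of $h_{s,\cdot}$.
\end{proof}

We use Kingman's subadditive ergodic theorem~\cite{Kingman} in the following
form. If $\theta$ is an ergodic measure preserving transformation of a
probability space, and $f_n\geq0$ are integrable with
$f_{m+n}\leq f_m+f_n\circ\theta^m$, then
$\frac1nf_n\to\inf_{m\geq1}\frac1m\E f_m$ almost surely.

\medskip

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\theta$ translate $\Pi$ by one unit of time. It is measure preserving and
ergodic, since the restrictions of $\Pi$ to successive unit time intervals are
i.i.d. Take $f_n=X_n=N_{0,n}$. Then $\E f_n\leq Kn/2$ and
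$f_n\circ\theta^m=N_{m,m+n}$, so by Lemma~\ref{l:subadd} Kingman's theorem
applies. It gives
\[
\frac1nX_n\to v(K):=\inf_{m\geq1}\frac1m\E X_m\qquad\hbox{almost surely,}
\]
and $\frac1{11}2^{-J}\leq v(K)\leq K/2$ by Corollary~\ref{c:mean}. Since $X_t$
is nondecreasing, the same limit holds as $t\to\infty$ through the reals.
\end{proof}

\section{Open Problems}

Our lower bound on $v(K)$ is exponentially small in $1/(K-1)$, whereas the
asymptotics $v(K)\sim\frac13(K-1)$ as $K\downarrow1$ are announced
in~\cite{ENS}. Is there an equally simple Lyapunov function that gives the
correct order? It is also conjectured in~\cite{ENS} that growth is linear for
general i.i.d.\ initial occupation numbers with mean greater than 1. Our
argument relies on the Poisson assumption through Lemma~\ref{l:law} and does not
cover that case.

\end{document}
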